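\documentclass[tbtags,reqno]{amsart}

\usepackage{mathrsfs,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\la\lambda
\let\La\Lambda
\let\Om\Omega
\let\ta\theta
\let\ve\varepsilon
\newcommand{\mc}{\mathcal}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\langle\!\langle}
\newcommand{\RR}{\rangle\!\rangle}

\begin{document}

\title[Jack superpolynomials and the Dunkl pairing]
{Orthogonality of the Jack superpolynomials\\ from the Dunkl pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
\small{\sc Abstract.}
The Jack polynomials in superspace are triangular in the supermonomial
basis and orthogonal for two scalar products: a physical one, given by an
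integral over a torus, and a combinatorial one, for which the power sums
are orthogonal. We give a short and self-contained proof of this theorem
of Desrosiers, Lapointe and Mathieu. It passes through a third scalar
product, the Dunkl pairing in $N$ variables, for which the operators
defining the Jack superpolynomials are self-adjoint by construction. An
induction on the degree shows that this pairing, once rescaled, tends to
the combinatorial scalar product as $N\to\infty$. The proof uses neither
a Cauchy kernel nor the non-symmetric Jack polynomials.
\end{quote}

\tableofcontents

\section{Introduction}

In superspace, each commuting variable $x_i$ comes with a partner
$\ta_i$, and
\begin{equation}
x_i\ta_j=\ta_jx_i\, ,\qquad \ta_i\ta_j=-\ta_j\ta_i\, .
\end{equation}
A polynomial in these variables is a \emph{symmetric superpolynomial} if
it is unchanged when the pairs $(x_i,\ta_i)$ are permuted. Subsections
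1.1 and 1.2 recall the theorem we are concerned with and its known
proofs. A reader who knows this background can go directly to
subsection 1.3.

\subsection{Two definitions of the Jack superpolynomials}

The supermonomials $m_\La$ and the power sums $p_\La$ are two bases of the
symmetric superpolynomials, both labeled by superpartitions. A Jack
superpolynomial has the form
\begin{equation}\label{tri}
J_\La=m_\La+\sum_{\Om<\La}c_{\La\Om}(\beta)\,m_\Om\, ,
\end{equation}
where $<$ is the Bruhat order and $\beta$ is a parameter. The coefficients
are fixed by an orthogonality condition, for which there are two choices.
The \emph{physical} scalar product is that of the supersymmetric
trigonometric Calogero--Moser--Sutherland model with $N$ particles. The
\emph{combinatorial} scalar product makes the $p_\La$ orthogonal. Since the
Bruhat order is partial, each choice gives an overdetermined system.

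Desrosiers, Lapointe and Mathieu solved the physical system in
\cite{DLMjack}. The main theorem of their article \cite{DLM}, published in
\cite{DLMortho}, says that the combinatorial system also has a solution,
and that it is the same one. We reprove both results here
(Theorem~\ref{main}).

\subsection{Earlier proofs}

The proof in \cite{DLM,DLMortho} takes from \cite{DLMjack} two families of
commuting operators $\mc H_r$ and $\mc I_s$, and shows that they are
self-adjoint for the combinatorial product. For this, the Cauchy kernel is
expanded in the fermionic variables, each term is written as a polynomial
times Sahi's kernel \cite{Sahi}, and Sahi's identity is transported
through conjugations by monomials. Each family needs its own argument.

Two generalizations have been proved since, by longer arguments. The
Macdonald superpolynomials are treated in \cite{BDLM}, again through the
action of operators on a kernel. Concha and Lapointe \cite{CL} prove
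orthogonality for the $m$-symmetric Macdonald polynomials, building on the
non-symmetric Macdonald theory.

Without fermions, the normalized physical product tends to the
combinatorial one as $N\to\infty$ \cite[VI.9]{Mac}, which accounts for
their compatibility. As observed in the conclusion of \cite{DLM}, this
limit relation fails in superspace.

\subsection{A third scalar product}

We restore the limit relation by changing the scalar product in $N$
variables. Let $T_1,\dots,T_N$ be the Dunkl operators. In the Dunkl
pairing
\begin{equation}\label{pairing}
[f|g]_N:=\bigl(f(T_1,\dots,T_N)\,g\bigr)(0)\, ,
\end{equation}
$T_i$ is the adjoint of $x_i$. Hence $x_iT_i$ is self-adjoint, and this
gives the orthogonality of the $J_\La$ for \eqref{pairing}. Now the
$J_\La$ do not depend on $N$, while in degree $n$ the pairing divided by
$(\beta N)^n$ tends to a multiple of the combinatorial product
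(Proposition~\ref{limit}). The theorem follows by letting $N\to\infty$.

Our contribution is Proposition~\ref{limit} and this use of it. The other
ingredients are known, and we include their short proofs so that no result
on Jack polynomials or superpolynomials has to be assumed.
Lemmas~\ref{dunkl}, \ref{torus} and \ref{cher} are standard facts about
the operators of Dunkl and Cherednik \cite{D89,D91,Che,Opdam}. The idea of
treating at once all invariant forms for which the $x_iT_i$ are
self-adjoint is Dunkl's \cite{D98}. The passage to polynomials with
prescribed symmetry and the Sekiguchi-type operator of Section~3.3 follow
\cite{BDF,DLMjack,DLMclust,DG}.

Dunkl operators at large $N$ have also been studied before. Sergeev and
Veselov \cite{SV} let them act on polynomials in one variable and in the
power sums, much as we do. Asymptotics of \eqref{pairing} for symmetric
polynomials are developed in \cite{BCG,Yao}, with probabilistic aims. In
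that symmetric case our limit can also be read off from the known norms of
the Jack polynomials for \eqref{pairing} (see \cite{BF,D98}), which
presuppose the orthogonality. We have not seen the limit used to prove
orthogonality, nor stated in superspace.

\subsection{Organization of the article}

Section 2 sets up the notation and rewrites the physical and combinatorial
products in terms of commuting variables only. Section 3 introduces the
Dunkl pairing, computes its limit and collects what we need about the
Dunkl--Cherednik operators. The main theorem is stated and proved in
Section 4.

Throughout, $\beta$ is a positive real number and the scalars lie in
$\FF=\mathbb Q(\beta)\subset\mathbb R$. This covers the case of an
indeterminate $\beta$, since $\beta$ may be taken transcendental.

\section{Foundations}

\subsection{Superpartitions}

A \emph{superpartition} of degree $(n|m)$ is a sequence
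\begin{equation}
\La=(\La^a;\La^s)=(\La_1,\dots,\La_m;\La_{m+1},\La_{m+2},\dots)
\end{equation}
of non-negative integers with sum $n$, such that $\La^a$ is strictly
decreasing and $\La^s$ is a partition. Its length is
$\ell(\La)=m+\ell(\La^s)\leq n+m$. When $\ell(\La)\leq N$, we regard $\La$
as a composition with $N$ entries.

For a composition $\eta$, let $\eta^+$ be its decreasing rearrangement. In
the \emph{Bruhat order}, $\nu<\eta$ means either that $\nu^+<\eta^+$ in the
dominance order, or that $\nu$ is obtained from $\eta$ by a sequence of
exchanges of two entries, each of which moves the larger entry to the
right. This order is not affected by trailing zeros, and superpartitions
of the same degree are compared as compositions. Note that a composition
is lowered when two of its entries are replaced by two integers that have
the same sum and lie strictly between them.

\subsection{Symmetric superpolynomials and their heads}

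We write $K_\sigma$ for the action of $\sigma\in S_N$ on the $x_i$ alone,
$K_{ij}$ for that of a transposition, and $\mc K_\sigma$ for the action on
the pairs $(x_i,\ta_i)$. Let $F$ be a symmetric superpolynomial in $N$
variables, of degree $n$ in $x$ and $m$ in $\ta$. We call the coefficient
of $\ta_1\cdots\ta_m$ in $F$ its \emph{head}, and denote it by $F^\flat$.
By symmetry,
\begin{equation}\label{head}
F=\sum_{i_1<\dots<i_m}\ta_{i_1}\cdots\ta_{i_m}\,K_\sigma F^\flat\, ,
\end{equation}
where in each term $\sigma$ is any permutation with $\sigma(k)=i_k$ for
$k\leq m$. Thus $F\mapsto F^\flat$ is an isomorphism onto the space $V_N$
of homogeneous polynomials of degree $n$ that are antisymmetric in
$x_1,\dots,x_m$ and symmetric in $x_{m+1},\dots,x_N$.

The head of the \emph{supermonomial} $m_\La$ is the sum of the distinct
monomials in the $S_m\times S_{N-m}$ orbit of $x^\La$, each with the sign
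of the permutation in $S_m$. The $m_\La^\flat$ with $\ell(\La)\leq N$ form a
basis of $V_N$, and
\begin{equation}\label{mono}
m_\La^\flat=x^\La+\text{lower monomials},\qquad
f=\sum_\Om(\text{coefficient of $x^\Om$ in $f$})\,m_\Om^\flat
\end{equation}
for all $f\in V_N$. The same definitions apply in infinitely many
variables, where the $m_\La$ form a basis of the space
$\mathscr P^{S_\infty}$ of symmetric superfunctions. Restriction to $N$
variables kills those with $\ell(\La)>N$ and preserves the others.

The \emph{power sums} are $p_k=\sum_ix_i^k$ for $k\geq1$,
$\tilde p_k=\sum_i\ta_ix_i^k$ for $k\geq0$, and
$p_\La=\tilde p_{\La_1}\cdots\tilde p_{\La_m}\,p_{\La^s}$. Clearly,
\begin{equation}\label{phead}
p_\La^\flat=\det\bigl(x_i^{\La_j}\bigr)_{1\leq i,j\leq m}\;p_{\La^s}\, .
\end{equation}
Let
\begin{equation}
\mathscr R:=\FF[x_1,x_2,\dots;p_1,p_2,\dots]
\end{equation}
be the polynomial ring in independent generators $x_i$ and $p_k$, of
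degrees $1$ and $k$. Each element of $\mathscr R$ can be evaluated in $N$
variables, for $N$ large, by setting $p_k=x_1^k+\dots+x_N^k$. The symmetric
functions of $x_{m+1},x_{m+2},\dots$ are freely generated by the
$p_k-x_1^k-\dots-x_m^k$. Hence, in infinitely many variables, the heads are
exactly the elements of $\FF[x_1,\dots,x_m;p_1,p_2,\dots]\subset\mathscr R$
that are antisymmetric in $x_1,\dots,x_m$. By \eqref{phead}, the $p_\La$
are therefore a basis of $\mathscr P^{S_\infty}$.

\subsection{The combinatorial and physical scalar products}

For a partition $\la$ with $n_k$ parts equal to $k$, put
$z_\la=\prod_kk^{n_k}n_k!$. The \emph{combinatorial} scalar product
is\footnote{In \cite{DLM} the order of the fermions in the left argument
is reversed, which amounts to a sign $(-1)^{m(m-1)/2}$. This sign has no
effect on orthogonality and we omit it.}
\begin{equation}
\LL p_\La|p_\Om\RR_\beta:=\delta_{\La,\Om}\,\beta^{-\ell(\La)}z_{\La^s}\, .
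\end{equation}
We compare it with the scalar product on $\mathscr R$ given by
\begin{equation}\label{free}
(x^ap_\la\,|\,x^bp_\mu):=\delta_{a,b}\,\delta_{\la,\mu}\,
\beta^{-\ell(\la)}z_\la\, .
\end{equation}
The determinant in \eqref{phead} has $m!$ distinct monomials, and each of
them determines $\La^a$. So, for $F,G\in\mathscr P^{S_\infty}$ of fermionic
degree $m$,
\begin{equation}\label{combhead}
(F^\flat|G^\flat)=m!\,\beta^m\,\LL F|G\RR_\beta\, .
\end{equation}

For polynomials in $x_1,\dots,x_N$, the \emph{physical} scalar product is
the integral
\begin{equation}\label{phys}
\langle f|g\rangle_{\beta,N}:=\int_{|x_1|=\dots=|x_N|=1}\overline{f}\,g\,w\, ,
\qquad w:=\prod_{j<k}|x_j-x_k|^{2\beta}\, ,
\end{equation}
with respect to the normalized Haar measure. It is real and symmetric,
since our polynomials have real coefficients. It is extended to
superpolynomials by declaring the products $\ta_{i_1}\cdots\ta_{i_m}$, with
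$i_1<\dots<i_m$, orthonormal. By \eqref{head}, symmetric superpolynomials
of fermionic degree $m$ satisfy
\begin{equation}\label{physhead}
\langle F|G\rangle_{\beta,N}=\binom Nm\langle F^\flat|G^\flat\rangle_{\beta,N}\, .
\end{equation}
Both $\LL\cdot|\cdot\RR_\beta$ and $\langle\cdot|\cdot\rangle_{\beta,N}$ are
positive definite, and for both, superpolynomials of different degrees
$(n|m)$ are orthogonal.

\section{The Dunkl pairing and its limit}

\subsection{Admissible forms}

The Dunkl operators act on $\FF[x_1,\dots,x_N]$ by
\begin{equation}
T_i:=\partial_{x_i}+\beta\sum_{j\neq i}\frac{1}{x_i-x_j}(1-K_{ij})\, .
\end{equation}
They lower the degree by one and satisfy
$K_\sigma T_iK_\sigma^{-1}=T_{\sigma(i)}$. Their commutators
$C_{ij}:=[T_i,x_j]$ with the variables are
\begin{equation}\label{comm}
C_{ij}=C_{ji}=-\beta K_{ij}\quad(i\neq j)\, ,\qquad
C_{ii}=1+\beta\sum_{k\neq i}K_{ik}\, .
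\end{equation}

\begin{definition}
A real symmetric bilinear form on $\FF[x_1,\dots,x_N]$ is \emph{admissible}
if all the operators $K_{ij}$ and $x_iT_i$ are self-adjoint for it.
\end{definition}

\begin{lemma}\label{dunkl}
The $T_i$ commute. The pairing \eqref{pairing} is admissible, and
\begin{equation}\label{adj}
[x_if|g]_N=[f|T_ig]_N\, .
\end{equation}
\end{lemma}

\begin{proof}
For $i\neq j$, the Jacobi identity gives
$[[T_i,T_j],x_k]=[T_i,C_{jk}]-[T_j,C_{ik}]$. By \eqref{comm}, both terms
vanish if $k\notin\{i,j\}$, and otherwise the right-hand side is
$\pm\beta[T_i+T_j,K_{ij}]=0$. So $[T_i,T_j]$ commutes with every $x_k$.
It also kills $1$, hence it is zero.

The pairing is thus well defined. It satisfies \eqref{adj}, it is
$S_N$-invariant, and polynomials of different degrees are orthogonal.
Assume that it is symmetric in degrees less than $n$. For $f,g$ of degree
$n-1$, we then have
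\begin{equation}
[x_if|x_jg]_N=[f|x_jT_ig]_N+[f|C_{ij}g]_N=[T_ig|T_jf]_N+[f|C_{ij}g]_N\, ,
\end{equation}
and the last expression is unchanged when $(i,f)$ and $(j,g)$ are
exchanged. The pairing is therefore symmetric. Finally,
$[x_iT_if|g]_N=[T_if|T_ig]_N$ is symmetric in $f$ and $g$.
\end{proof}

\begin{lemma}\label{torus}
The form \eqref{phys} is admissible.
\end{lemma}

\begin{proof}
The $K_{ij}$ are self-adjoint because $w$ is symmetric. With
$x_j=e^{\mathrm it_j}$, we have
$x_i\partial_{x_i}w=\beta w\sum_{j\neq i}(x_i+x_j)/(x_i-x_j)$, so that
\begin{equation}
x_iT_i=-\mathrm i\,w^{-1/2}\,\partial_{t_i}\,w^{1/2}+\frac{\beta(N-1)}2
-\beta\sum_{j\neq i}\frac{x_i}{x_i-x_j}K_{ij}\, .
\end{equation}
The first term is symmetric by integration by parts. Each term of the sum
is symmetric because, on the torus, conjugating $x_i/(x_i-x_j)$ is the
same as exchanging $x_i$ and $x_j$ in it. These steps are legitimate for
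$\beta>0$, since $w$ is absolutely continuous in $t_i$ and $w/|x_i-x_j|$ is
integrable.
\end{proof}

\subsection{The limit of many variables}

The next proposition is the key step. It involves no symmetry assumption,
which is what allows the induction to remove one variable at a time.

\begin{proposition}\label{limit}
Let $f,g\in\mathscr R$ be homogeneous of degree $n$. Then
\begin{equation}
\lim_{N\to\infty}(\beta N)^{-n}\,[f|g]_N=(f|g)\, .
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By bilinearity we
may take $f=x^ap_\la$ and $g=x^bp_\mu$.

Suppose first that $a\neq0$, and write $f=x_if'$. Let $g'=g/x_i$ if $b_i>0$
and $g'=0$ otherwise, so that $(f|g)=(f'|g')$. We claim that
\begin{equation}\label{leading}
T_i\,g=\beta N\,g'+r\, ,
\end{equation}
with $r\in\mathscr R$ of degree $n-1$ and independent of $N$. Indeed,
$p_\mu$ is symmetric, so $T_ig=p_\mu\,T_ix^b+x^b\,\partial_{x_i}p_\mu$, where
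\begin{equation}\label{chain}
\partial_{x_i}p_\mu=\sum_{l\geq1}l\,x_i^{l-1}\,\partial_{p_l}p_\mu\, .
\end{equation}
Fix $M\geq i$ such that $b_j=0$ for $j>M$. Then $N$ enters only through the
terms $j>M$ of $T_ix^b$, whose sum is
\begin{equation}
\beta\sum_{k=0}^{b_i-1}\frac{x^b}{x_i^{k+1}}\sum_{j=M+1}^Nx_j^k\, .
\end{equation}
The inner sum equals $N-M$ for $k=0$ and $p_k-x_1^k-\dots-x_M^k$ for
$k\geq1$, which proves \eqref{leading}. By \eqref{adj} and the induction
hypothesis,
\begin{equation}
\frac{[f|g]_N}{(\beta N)^n}
=\frac{[f'|g']_N}{(\beta N)^{n-1}}
+\frac1{\beta N}\,\frac{[f'|r]_N}{(\beta N)^{n-1}}
\;\longrightarrow\;(f'|g')=(f|g)\, .
\end{equation}
Both forms are symmetric, so this also settles the case $b\neq0$.

There remains the case $f=p_kp_\nu$ and $g=p_\mu$. By $S_N$-invariance and
\eqref{adj},
\begin{equation}
[p_kp_\nu|p_\mu]_N=N\,[x_1^kp_\nu|p_\mu]_N
=N\,[x_1^{k-1}p_\nu|\partial_{x_1}p_\mu]_N\, .
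\end{equation}
We apply the induction hypothesis to the right-hand side. Only the term
$l=k$ of \eqref{chain} contributes to the limit, and we get
\begin{equation}
\frac{[f|g]_N}{(\beta N)^n}\;\longrightarrow\;
\frac k\beta\,(p_\nu|\partial_{p_k}p_\mu)=(p_kp_\nu|p_\mu)\, ,
\end{equation}
where the last equality is read off from \eqref{free}.
\end{proof}

\subsection{Dunkl--Cherednik operators}

For $j<k$, let $\mc O_{jk}:=x_k(x_j-x_k)^{-1}(1-K_{jk})$. The
Dunkl--Cherednik operators are
\begin{align}
\mc D_i&:=x_iT_i+\beta\sum_{k>i}K_{ik}-\beta(N-1)\label{D1}\\
&\phantom{:}=x_i\partial_{x_i}+\beta\sum_{k>i}\mc O_{ik}
-\beta\sum_{j<i}(1+\mc O_{ji})\, .\label{D2}
\end{align}
By \eqref{D1}, they are self-adjoint for every admissible form. For
$u,v\in\mathbb Q$, we set
\begin{equation}
\mc S_N(u,v):=\prod_{i\leq m}(u+\mc D_i)\prod_{i>m}(v+\mc D_i)\, .
\end{equation}
For a composition $\eta$, we also set $\bar\eta_i:=\eta_i-\beta(r_i-1)$,
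where
\begin{equation}
r_i:=1+\#\{j<i:\eta_j\geq\eta_i\}+\#\{k>i:\eta_k>\eta_i\}
\end{equation}
is the rank of $\eta_i$ when the entries are sorted in decreasing order,
ties being broken from left to right.

\begin{lemma}\label{cher}
The $\mc D_i$ commute, $\mc S_N(u,v)$ commutes with $S_m\times S_{N-m}$, and
\begin{equation}\label{Dtri}
\mc D_i\,x^\eta=\bar\eta_i\,x^\eta+\text{\rm lower monomials}\, .
\end{equation}
\end{lemma}

\begin{proof}
Let $i<j$. By \eqref{D1}, $\mc D_i$ commutes with $K_{jk}$ for $k>j$.
Therefore
\begin{equation}
[\mc D_i,\mc D_j]=[x_iT_i,x_jT_j]+\beta[K_{ij},x_jT_j]=0\, ,
\end{equation}
since by \eqref{comm} the two terms equal
$\mp\beta(x_iT_i-x_jT_j)K_{ij}$.

Next, let $K=K_{i,i+1}$. By \eqref{D1}, $K$ commutes with $\mc D_j$ for
$j\neq i,i+1$, while $\mc D_iK=K\mc D_{i+1}+\beta$ and
$\mc D_{i+1}K=K\mc D_i-\beta$. Thus $K$ commutes with $\mc D_i+\mc D_{i+1}$
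and $\mc D_i\mc D_{i+1}$, hence with $\mc S_N(u,v)$ whenever $i\neq m$.

Finally,
\begin{equation}\label{Oaction}
\mc O_{jk}\,x_j^ax_k^b=
\begin{cases}
\phantom{-}\sum_{b\leq c<a}x_j^cx_k^{a+b-c}&\text{if }a\geq b\, ,\\[2pt]
-\sum_{a\leq c<b}x_j^cx_k^{a+b-c}&\text{if }a<b\, .
\end{cases}
\end{equation}
The term $c=b$ in the first line moves the larger exponent to the right.
The term $c=a$ in the second line is $-x_j^ax_k^b$. In all other terms the
exponents lie strictly between $a$ and $b$. Substituting in \eqref{D2}
gives \eqref{Dtri}.
\end{proof}

In terms of the $\mc D_i$, the conserved quantities of the supersymmetric
model \cite{DLMjack} are
\begin{equation}
\mc H_r:=\sum_{i=1}^N\mc D_i^{\,r}\, ,\qquad
\mc I_s:=\frac1{(N-1)!}\sum_{\sigma\in S_N}\mc K_\sigma
\bigl(\ta_1\partial_{\ta_1}\mc D_1^{\,s}\bigr)\mc K_\sigma^{-1}\, .
\end{equation}

\section{Jack polynomials in superspace}

This section is devoted to the following theorem. Its first part is the
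existence of the combinatorial Jack superpolynomials, and its second part
identifies them with the physical ones.

\begin{theorem}\label{main}
There is a unique basis $\{J_\La\}_\La$ of $\mathscr P^{S_\infty}$ such that
\begin{equation}
\begin{array}{lll}
1)&J_\La=m_\La+\sum_{\Om<\La}c_{\La\Om}(\beta)\,m_\Om
&\mbox{(triangularity)};\\[3pt]
2)&\LL J_\La|J_\Om\RR_\beta=0\quad\mbox{if }\La\neq\Om
&\mbox{(orthogonality)}.
\end{array}
\end{equation}
For every $N$, the restrictions to $N$ variables of the $J_\La$ with
$\ell(\La)\leq N$ form the unique basis of the symmetric superpolynomials
that satisfies $1)$ and
\begin{equation}
\begin{array}{lll}
2')&\langle J_\La|J_\Om\rangle_{\beta,N}=0\quad\mbox{if }\La\neq\Om
&\mbox{(physical orthogonality)}.
\end{array}
\end{equation}
They are common eigenfunctions of all the operators $\mc H_r$ and $\mc I_s$.
\end{theorem}

\subsection{Construction in $N$ variables}

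We fix the degree $(n|m)$. For $\ell(\La)\leq N$, let
\begin{equation}
\ve_{\La,N}(u,v):=\prod_{i\leq m}(u+\bar\La_i)\prod_{m<i\leq N}(v+\bar\La_i)\, .
\end{equation}

\begin{proposition}\label{finite}
For each $\La$ with $\ell(\La)\leq N$, there is a unique $f_{\La,N}\in V_N$
in which $x^\La$ has coefficient $1$ and such that
\begin{equation}\label{eigen}
\mc S_N(u,v)\,f_{\La,N}=\ve_{\La,N}(u,v)\,f_{\La,N}
\qquad\text{for all }u,v\, .
\end{equation}
It is the sum of $m_\La^\flat$ and a combination of the $m_\Om^\flat$ with
$\Om<\La$. The $f_{\La,N}$ are pairwise orthogonal for every admissible
form, and they are eigenvectors of every operator on $V_N$ that commutes
with all the $\mc S_N(u,v)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{cher} and \eqref{mono}, $\mc S_N(u,v)$ preserves $V_N$ and is
triangular in the basis $\{m_\La^\flat\}$, with diagonal entries
$\ve_{\La,N}(u,v)$.

The polynomial $\ve_{\La,N}(u,v)$ determines $\La$. Indeed, it determines
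the numbers $\bar\La_i$, split into the two groups $i\leq m$ and $i>m$.
These numbers decrease strictly as $r_i$ increases, so sorting them
reveals their ranks $r_i$, and then $\La_i=\bar\La_i+\beta(r_i-1)$.

We can therefore choose rationals $u_0,v_0$ for which the numbers
$\ve_\La:=\ve_{\La,N}(u_0,v_0)$ are distinct. With $\mc S:=\mc S_N(u_0,v_0)$,
put
\begin{equation}\label{proj}
f_{\La,N}:=\prod_{\Om\neq\La}\frac{\mc S-\ve_\Om}{\ve_\La-\ve_\Om}\;m_\La^\flat\, .
\end{equation}
This has the required triangular form, and by the Cayley--Hamilton theorem
it is an eigenvector of $\mc S$ with eigenvalue $\ve_\La$. The eigenspaces
of $\mc S$ on $V_N$ are lines. This gives the uniqueness, and shows that
$f_{\La,N}$ is an eigenvector of every operator on $V_N$ commuting with
$\mc S$. In particular it is an eigenvector of $\mc S_N(u,v)$, and the
coefficient of $x^\La$ gives the eigenvalue in \eqref{eigen}. Lastly,
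$\mc S$ is a product of commuting operators that are self-adjoint for every
admissible form. So it is self-adjoint, and its eigenspaces are orthogonal.
\end{proof}

\begin{lemma}\label{stable}
If $\ell(\La)<N$, then $f_{\La,N}|_{x_N=0}=f_{\La,N-1}$.
\end{lemma}

\begin{proof}
Let $\rho:V_N\to V_{N-1}$ be the substitution $x_N=0$, which we also apply
to arbitrary polynomials. Since $\rho\,\mc O_{jN}=0$, formula \eqref{D2}
gives $\rho\,\mc D_i=\mc D_i\,\rho$ for $i<N$ and
$\rho\,\mc D_N=-\beta(N-1)\rho$. As $N>m$, it follows that
\begin{equation}
\rho\,\mc S_N(u,v)=\bigl(v-\beta(N-1)\bigr)\,\mc S_{N-1}(u,v)\,\rho\, .
\end{equation}
Since $\La_N=0$, we also have
$\ve_{\La,N}=\bigl(v-\beta(N-1)\bigr)\ve_{\La,N-1}$. So $\rho f_{\La,N}$
satisfies \eqref{eigen} in $N-1$ variables, and its coefficient of $x^\La$
is $1$.
\end{proof}

\subsection{Orthogonality}

\begin{proof}[Proof of Theorem~\ref{main}]
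By Lemma~\ref{stable}, the coefficients $c_{\La\Om}(\beta)$ of $f_{\La,N}$ in
the basis $\{m_\Om^\flat\}$ do not depend on $N$ once $N\geq n+m$. Use them
to define $J_\La\in\mathscr P^{S_\infty}$ as in \eqref{tri}. Then $1)$ holds,
and the $J_\La$ form a basis. By Lemma~\ref{stable} again, the head
$J_\La^\flat\in\mathscr R$ evaluates to $f_{\La,N}$ for every
$N\geq\ell(\La)$.

Let $\La\neq\Om$ have the same degree $(n|m)$. The Dunkl pairing is
admissible, so $[f_{\La,N}|f_{\Om,N}]_N=0$ for all large $N$. Hence, by
\eqref{combhead} and Proposition~\ref{limit},
\begin{equation}
m!\,\beta^m\,\LL J_\La|J_\Om\RR_\beta=(J_\La^\flat|J_\Om^\flat)
=\lim_{N\to\infty}\frac{[f_{\La,N}|f_{\Om,N}]_N}{(\beta N)^n}=0\, .
\end{equation}
This is $2)$. The physical form is admissible too, so \eqref{physhead}
gives $2')$. For either product, a triangular orthogonal basis must be the
one obtained from the $m_\La$ by the Gram--Schmidt process, along any total
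order refining the Bruhat order. This proves both uniqueness statements.

It remains to consider $\mc H_r$ and $\mc I_s$. The operator $\mc H_r$ is a
polynomial in the coefficients of $\prod_i(u+\mc D_i)$, so it commutes with
all the $K_\sigma$ by the case $m=0$ of Lemma~\ref{cher}. The operator
$\mc I_s$ commutes with all the $\mc K_\sigma$ by construction. Both thus
preserve the symmetric superpolynomials of degree $(n|m)$. Since $\mc D_1$
commutes with the permutations fixing $1$, they act on heads as
\begin{equation}
\sum_{i=1}^N\mc D_i^{\,r}\qquad\text{and}\qquad
\sum_{i=1}^mK_{1i}\,\mc D_1^{\,s}\,K_{1i}\qquad(K_{11}:=1)\, .
\end{equation}
These commute with every $\mc S_N(u,v)$ by Lemma~\ref{cher}, and the last
assertion of Proposition~\ref{finite} completes the proof.
\end{proof}

For example, in degree $(1|1)$ we have $m_{(1;0)}^\flat=x_1$ and
$m_{(0;1)}^\flat=p_1-x_1$, with
\begin{equation}
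[x_1|p_1-x_1]_N=-\beta(N-1)\, ,\qquad
[p_1-x_1|p_1-x_1]_N=(1+\beta)(N-1)\, .
\end{equation}
Divided by $\beta N$, these tend to $-1$ and $1+1/\beta$, the values given
by \eqref{free}. For every $N\geq2$, and in the limit, orthogonality gives
$J_{(1;0)}=m_{(1;0)}+\frac{\beta}{1+\beta}\,m_{(0;1)}$.

\begin{remark}
The $J_\La$ attached to a given $\beta>0$ are the specializations of those
attached to an indeterminate. Indeed, the entries of the Gram matrix
$\LL m_\La|m_\Om\RR_\beta$ lie in $\mathbb Q[1/\beta]$, and the Gram--Schmidt
process divides only by its principal minors, which are positive for
$\beta>0$.
\end{remark}

\begin{remark}
The proof also gives triangularity for the sharper order introduced in
\cite{DLMeval}. Let $\eta^\circledast$ be the partition obtained by adding
$1$ to the first $m$ entries of $\eta$ and sorting. In \eqref{Oaction}, $c$
lies weakly between $a$ and $b$, and $c+1$ lies weakly between $a+1$ and
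$b$. So every monomial $x^\nu$ in $\mc D_ix^\eta$ satisfies both
$\nu^+\leq\eta^+$ and $\nu^\circledast\leq\eta^\circledast$. By \eqref{proj},
$c_{\La\Om}(\beta)$ vanishes unless $\Om^+\leq\La^+$ and
$\Om^\circledast\leq\La^\circledast$.
\end{remark}

\section{Conclusion}

\subsection{Summary}

The Jack superpolynomials are orthogonal for every admissible form,
because their heads are the eigenvectors of one operator with simple
spectrum. The physical product is admissible, and the combinatorial
product is a limit of admissible forms. This explains why the two
definitions agree, even though the physical product itself does not tend
to the combinatorial one.

\subsection{Outlook: Macdonald superpolynomials}

The orthogonality of the Macdonald superpolynomials rests on a long
self-adjointness computation \cite{BDLM}. It is natural to ask whether a
$q$-analogue of Proposition~\ref{limit} could replace it. We have not
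attempted this.

\end{document}
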